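\documentclass[11pt]{article}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}

\title{Asymptotically optimal cyclic subspace codes arising from a class of linearized polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Fq}{\F_q}
\newcommand{\FQ}{\F_Q}
\newcommand{\Fqn}{\F_{q^n}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

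\maketitle

\begin{abstract}
A class of linearized polynomials is described whose images form cyclic subspace codes of nearly the largest possible size.
More precisely, let $k$ divide $n$, let $1\le\ell<k$, and assume that $n/k$ does not divide $\ell+1$.
For every prime power $q$, a cyclic code of $k$-dimensional subspaces of $\Fqn$ with minimum distance at least $d=2k-2\ell$ is obtained, whose size is at least $1-5q^{-d/2}$ times the packing bound for arbitrary subspace codes.
In particular, asymptotically optimal cyclic codes of minimum distance $2k-2$ exist for every $n/k\ge3$, and for each $\ell$ only finitely many ratios $n/k$ are left out.
For those ratios weaker bounds are proved.
\end{abstract}

\section{Introduction and preliminaries}

Fix a prime power $q$. A \emph{subspace code} of constant dimension $k$ is a set of $k$-dimensional $\Fq$-subspaces of the field $\Fqn$, with the distance
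\[
d(U,V)=2k-2\dim_{\Fq}(U\cap V).
\]
Such codes were proposed by K\"otter and Kschischang \cite{KK} for error correction in networks.
For $1\le\ell<k\le n/2$, a code will be called an \emph{$(n,k,\ell)_q$-code} if any two distinct codewords meet in dimension at most $\ell$; that is, if its minimum distance is at least $d=2k-2\ell$.
A subspace of dimension $\ell+1$ lies in at most one codeword, so every $(n,k,\ell)_q$-code $\cC$ satisfies the \emph{packing bound} \cite{WXS}
\begin{equation}\label{e:packing}
|\cC|\le J_q(n,k,\ell)=\prod_{i=0}^{\ell}\frac{q^{n-i}-1}{q^{k-i}-1}.
\end{equation}

A \emph{$q$-polynomial} of \emph{$q$-degree} at most $s$ is a polynomial $\sum_{u=0}^sc_ux^{q^u}$. Unless it is zero, it has at most $q^s$ roots.
Take a $k$-dimensional $\Fq$-subspace $X$ of $\F_{q^{n-k}}$. The graphs $\{(x,f(x))\colon x\in X\}$ of the $q$-polynomials $f$ over $\F_{q^{n-k}}$ of $q$-degree at most $\ell$ form an $(n,k,\ell)_q$-code of size $q^{(n-k)(\ell+1)}$, the \emph{lifted Gabidulin code} \cite{KK,SKK}.
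It is close to optimal, since
\begin{equation}\label{e:ratio}
\frac{q^{(n-k)(\ell+1)}}{J_q(n,k,\ell)}>\prod_{i=0}^{\ell}(1-q^{i-k})>1-2q^{\ell-k}.
\end{equation}

A code $\cC$ is \emph{cyclic} if $\lambda U\in\cC$ for all $U\in\cC$ and $\lambda\in\F_{q^n}^*$; in other words, if it is a union of orbits of the Singer group.
The orbit of $U$ is of \emph{full length} if $\lambda U=U$ only for $\lambda\in\F_q^*$.
Cyclic codes were investigated by Etzion and Vardy \cite{EV} and by Kohnert and Kurz \cite{KoKu}, who found very large ones by computer in small dimensions. The $q$-Steiner systems in \cite{BEOVW} are cyclic too.
On the other hand, all codewords of a lifted Gabidulin code miss a fixed subspace, so that code is not cyclic.
This raises the following problem: \emph{can the bound \eqref{e:packing} be attained asymptotically by cyclic codes?}

Most of the work on it concerns $\ell=1$.
Unions of orbits were constructed from subspace polynomials by Ben-Sasson, Etzion, Gabizon and Raviv \cite{BEGR}, and later in \cite{OO,CL}.
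Roth, Raviv and Tamo \cite{RRT} used Sidon spaces to obtain a cyclic $(2k,k,1)_q$-code with $\lfloor(q-1)/2\rfloor$ orbits of full length, which is about one half of \eqref{e:packing} for large $q$.
Their method has been refined many times for $k\mid n$, see for instance \cite{FW,YJ}.
Castello and Santonastaso \cite{CS}, by nesting cyclic codes along subfields, reached the bound asymptotically for $\ell=1$ and infinitely many values of $n/k$.
To the author's knowledge the problem was open for general $n/k$, already when $\ell=1$. For $\ell\ge2$ the constructions known to the author, such as those in \cite{CL,LL}, do not reach the order of magnitude of \eqref{e:packing}.

In this article the problem is solved in the affirmative, for all $q$ and $\ell$, whenever $n/k$ is an integer not dividing $\ell+1$.
More precisely, Theorem \ref{t:final} gives a cyclic $(n,k,\ell)_q$-code $\cC$ with
\begin{equation}\label{e:main}
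|\cC|\ge\bigl(1-5q^{-d/2}\bigr)J_q(n,k,\ell),\qquad d=2k-2\ell.
\end{equation}
The same holds without the assumption $k\mid n$, provided that $n$ has a divisor $t\ge2k$ such that $n/t$ does not divide $\ell+1$.
The remaining parameters are not settled here. If $n/k$ divides $\ell+1$ only weaker bounds are proved, and nothing is obtained for $n$ prime.

One ingredient resembles an idea of Longobardi and Zanella \cite{LZ}, used by them to produce scattered polynomials.
They write $\F_{q^{2t}}$ as the direct sum of two lines over $\F_{q^t}$, and let a different power of the Frobenius map act on each line. An intersection problem over $\F_{q^{2t}}$ then falls apart into semilinear equations over $\F_{q^t}$, which are handled by elimination.
Here $\Fqn$ is split into any number $r$ of lines over a subfield, and a different power of the Frobenius map is attached to each of them, see \eqref{e:model}.
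If the exponents are spaced as evenly as possible, elimination gives equations of very low degree, and this property is shared by almost all $q$-polynomials of the same $q$-degree.
The sets of such equations are $q$-analogs of the minimal bases of Forney \cite{Fo}. The use of rational functions for cyclic codes of constant weight in \cite{MZKZ} is similar in spirit.

Section \ref{s:class} introduces the polynomials and counts them.
In Section \ref{s:inter} it is shown that two of their images meet in dimension greater than $\ell$ only if a certain subspace attached to them is the same.
In Section \ref{s:families} this is used to select large families invariant under the Singer group.
The resulting codes are collected in Section \ref{s:codes}.

The Schwartz--Zippel lemma \cite{Sc} will be needed in the following form: a nonzero polynomial of total degree at most $D$ in $m$ variables over $\FQ$ has at most $DQ^{m-1}$ zeros in $\F_Q^m$.

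\section{A class of regular $q$-polynomials}\label{s:class}

From here to the end of Section \ref{s:families}, $n=rt$ with $r\ge2$, $Q=q^t$, and $1\le\ell<t$. Write
\[
\ell=re+j,\quad 0\le j\le r-1,\qquad h=\ell-e=(r-1)e+j,\qquad \delta=(2\ell+1)q^{e-t}.
\]
Then $h\ge1$ and
\begin{equation}\label{e:count}
r(h+1)=(r-1)(\ell+1)+j+1.
\end{equation}
Fix a decomposition
\[
\Fqn=b_1\FQ\oplus\cdots\oplus b_r\FQ,
\]
and identify $v=\sum_ib_iv_i$ with the column $(v_1,\ldots,v_r)^T\in\F_Q^r$.
In this way $\F_{q^n}^*$ is a subgroup of $\GL(r,Q)$.

Let $\cL_s$ be the $\FQ$-vector space, of dimension $s+1$, of the $q$-polynomials over $\FQ$ of $q$-degree at most $s$, with $\cL_{-1}=\{0\}$. No reduction modulo $x^Q-x$ is ever made.
The objects of study are the $Q^{r(h+1)}$ polynomials
\begin{equation}\label{e:F}
F(x)=\sum_{u=0}^hF_ux^{q^u}=\sum_{i=1}^rb_if_i(x),\qquad F_u\in\Fqn,\ f_i\in\cL_h,
\end{equation}
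and the $\Fq$-subspaces
\[
U_F=\{F(x)\colon x\in\FQ\}.
\]
The $i$-th coordinate of $F_u$ is denoted by $F_{u,i}$.
For $\theta\in\GL(r,Q)$ put $\theta F=\sum_u(\theta F_u)x^{q^u}$. Write $F'\sim F$ if $F'(x)=F(cx)$ for some $c\in\F_Q^*$.

For $g=(g_1,\ldots,g_r)\in\cL_s^r$ and $v\in\Fqn$, define
\[
g(v)=\sum_{i=1}^rg_i(v_i),\qquad g*F=\sum_{i=1}^rg_i\circ f_i\in\cL_{h+s}.
\]
Thus $(g*F)(x)=g(F(x))$ for all $x\in\FQ$.
The map
\[
\mu_s^F\colon g\in\cL_s^r\longmapsto g*F\in\cL_{h+s}
\]
is $\FQ$-linear. Its kernel $A_s(F)$ consists of equations satisfied by all elements of $U_F$.
If $c_i$ is the coefficient of $x^{q^s}$ in $g_i$, put
\[
\lc_s(g)=(c_1,\ldots,c_r),\qquad g^{[s]}(v)=\sum_{i=1}^rc_iv_i^{q^s}.
\]
The coefficient of $x^{q^{h+s}}$ in $g*F$ is $g^{[s]}(F_h)$. Hence
\begin{equation}\label{e:top}
g^{[s]}(F_h)=0\quad\mbox{for all }g\in A_s(F).
\end{equation}

A polynomial \eqref{e:F} will be called \emph{regular} if
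\begin{center}
$\mu_e^F$ is surjective,\qquad $\mu_{e-1}^F$ is injective,\qquad $F_1\neq0$.
\end{center}
Let $\cR$ be the set of regular polynomials. For $F\in\cR$ define
\[
P_F=F_h\FQ,\qquad
\Pi_F=\{v\in\Fqn\colon g^{[e]}(v)=0\mbox{ for all }g\in A_e(F)\}.
\]

\begin{proposition}\label{p:basic}
Let $F\in\cR$. Then
\begin{enumerate}[(i)]
\item $p*F=x$ for some $p\in\cL_e^r$; moreover $F_0\ne0$, $F_h\neq0$ and $\dim_{\Fq}U_F=t$;
\item $\Pi_F$ is an $\FQ$-subspace of dimension $j+1$ containing $P_F$;
\item every $c\in\F_Q^r$ with $\sum_ic_iF_{h,i}^{q^{e+1}}=0$ equals $\lc_{e+1}(g)$ for some $g\in A_{e+1}(F)$;
\item if $F'\sim F$, then $F'\in\cR$, $U_{F'}=U_F$, $P_{F'}=P_F$ and $\Pi_{F'}=\Pi_F$;
\item if $\theta\in\GL(r,Q)$, then $\theta F\in\cR$, $U_{\theta F}=\theta U_F$, $P_{\theta F}=\theta P_F$ and $\Pi_{\theta F}=\theta\Pi_F$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(i)$ The image of $\mu_e^F$ is $\cL_\ell$. It contains $x$, so $F_0\neq0$ and $F$ is injective on $\FQ$. It contains $x^{q^\ell}$, so $F_h\neq0$.

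$(ii)$ The dimension of $A_e(F)$ is $r(e+1)-(\ell+1)=r-1-j$.
Since $A_{e-1}(F)=\{0\}$, the map $\lc_e$ is injective on $A_e(F)$.
Therefore $\Pi_F$ is defined by $r-1-j$ independent linear equations in $v_1^{q^e},\ldots,v_r^{q^e}$. It contains $F_h$ by \eqref{e:top}.

$(iii)$ The dimension of $A_{e+1}(F)$ is at least $r(e+2)-(\ell+2)=2r-2-j$, and the kernel of $\lc_{e+1}$ on it is $A_e(F)$.
So the image has dimension at least $r-1$. By \eqref{e:top} it is contained in the hyperplane described in the statement, hence it coincides with it.

$(iv)$ If $F'(x)=F(cx)$, then $(g*F')(x)=(g*F)(cx)$. Hence $\mu_s^F$ and $\mu_s^{F'}$ have the same kernel and the same rank. Also $F'_u=c^{q^u}F_u$.

$(v)$ For $g\in\cL_s^r$, let $g\theta\in\cL_s^r$ have $m$-th component $\sum_ig_i(\theta_{im}x)$.
The map $g\mapsto g\theta$ is a linear bijection of $\cL_s^r$, and
\[
(g\theta)*F=g*(\theta F),\qquad (g\theta)^{[s]}(v)=g^{[s]}(\theta v).
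\]
All assertions follow from these two identities.
\end{proof}

\begin{theorem}\label{t:many}
The number of regular polynomials is at least $(1-\delta)Q^{r(h+1)}$.
Furthermore, if $r=2$ and $\ell$ is odd, then for any $\FQ$-basis $v,w$ of $\Fqn$ at least $(1-\delta)Q^{2h-2}$ regular polynomials satisfy $F_0=v$, $F_h=w$.
\end{theorem}

\begin{proof}
Choose integers $0=d_1\le d_2\le\cdots\le d_r=h$ such that $j$ of the differences $d_{i+1}-d_i$ are equal to $e+1$, and the other $r-1-j$ are equal to $e$. Consider
\begin{equation}\label{e:model}
F^*(x)=b_1x^{q^{d_1}}+b_2x^{q^{d_2}}+\cdots+b_rx^{q^{d_r}}.
\end{equation}
The map $\mu_s^{F^*}$ sends the $i$-th summand of $\cL_s^r$ bijectively onto the span of the monomials $x^{q^u}$ with $d_i\le u\le d_i+s$.
For $s=e$ these intervals cover $\{0,1,\ldots,\ell\}$, and for $s=e-1$ they are pairwise disjoint.
So $\mu_e^{F^*}$ is surjective and $\mu_{e-1}^{F^*}$ is injective.

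Now regard the $r(h+1)$ coordinates $F_{u,i}$ as variables.
With respect to the monomial bases, every entry of the matrix of $\mu_s^F$ is either zero or of type $F_{u,i}^{q^m}$ with $m\le s$.
Choose a minor $\Delta_1$ of order $\ell+1$ of $\mu_e^F$, and a minor $\Delta_2$ of order $re$ of $\mu_{e-1}^F$, neither of which vanishes at $F^*$; for $e=0$ take $\Delta_2=1$.
Then $\Delta=\Delta_1\Delta_2F_{1,1}$ is a nonzero polynomial of degree at most
\[
(\ell+1)q^e+req^{e-1}+1\le(2\ell+1)q^e=\delta Q.
\]
Any $F$ at which $\Delta$ does not vanish is regular. The Schwartz--Zippel lemma gives the first assertion.

In the second assertion, by Proposition \ref{p:basic}~$(v)$ it may be assumed that $v=b_1$ and $w=b_2$. Here $F^*=b_1x+b_2x^{q^h}$.
If $h=1$, then $F^*$ itself is regular.
If $h>1$, then $\Delta$ is still a nonzero polynomial after the substitution $F_0=b_1$, $F_h=b_2$. The lemma now applies to the remaining $2h-2$ variables.
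\end{proof}

\section{On the intersection issue for the subspaces $U_F$}\label{s:inter}

A regular polynomial is determined, up to $\sim$, by its equations of $q$-degree at most $e+1$.

\begin{proposition}\label{p:determined}
If $F,F'\in\cR$ and $A_{e+1}(F)\subseteq A_{e+1}(F')$, then $F'\sim F$.
\end{proposition}

\begin{proof}
The first step is to prove, by induction on $s\ge e+1$, that $A_s(F)\subseteq A_s(F')$.
Let $s=e+1+m$ with $m>0$, and let $g\in A_s(F)$, $\lc_s(g)=(c_1,\ldots,c_r)$.
Write $c_i=\gamma_i^{q^m}$ with $\gamma_i\in\FQ$. By \eqref{e:top}, $\sum_i\gamma_iF_{h,i}^{q^{e+1}}=0$.
Proposition \ref{p:basic}~$(iii)$ provides a $g'\in A_{e+1}(F)$ with $\lc_{e+1}(g')=(\gamma_1,\ldots,\gamma_r)$, and by assumption $g'\in A_{e+1}(F')$.
Let $g''$ be obtained by raising each component of $g'$ to the power $q^m$.
Then $g''\in A_s(F)\cap A_s(F')$ and $\lc_s(g'')=\lc_s(g)$.
So $g-g''$ belongs to $A_{s-1}(F)\subseteq A_{s-1}(F')$, whence $g\in A_s(F')$.

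Next, take $p=(p_1,\ldots,p_r)$ such that $p*F=x$, and put $y=p*F'$.
Let $\varepsilon_i$ be the $r$-tuple having $x$ in position $i$ and zero elsewhere, and let
\[
\eta_i=\varepsilon_i-(f_i\circ p_1,\ldots,f_i\circ p_r).
\]
Then $\eta_i*F=f_i-f_i\circ(p*F)=0$. By the first step $\eta_i*F'=0$, that is, $f_i'=f_i\circ y$ for $i=1,\ldots,r$.
Both $F$ and $F'$ have $q$-degree exactly $h$, and $q$-degrees add under composition.
Therefore $y=cx$ with $c\in\F_Q^*$.
\end{proof}

\begin{theorem}\label{t:inter}
Let $F,F'\in\cR$ and $w=\dim_{\Fq}(U_F\cap U_{F'})$.
\begin{enumerate}[(i)]
\item If $w>\ell$, then $\Pi_F=\Pi_{F'}$.
\item If $w>\ell$ and $P_F=P_{F'}$, then $F'\sim F$.
\item If $w>\ell+1$, then $F'\sim F$.
\end{enumerate}
\end{theorem}

\begin{proof}
Any $g\in A_s(F)$ vanishes on $U_F$. So the polynomial $g*F'$ vanishes at the $q^w$ elements $x\in\FQ$ such that $F'(x)\in U_F$. Consequently,
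\begin{equation}\label{e:elim}
g\in A_s(F)\ \mbox{ and }\ g*F'\in\cL_{w-1}\quad\Longrightarrow\quad g*F'=0.
\end{equation}

For $s=e$ the polynomial $g*F'$ lies in $\cL_\ell$. If $w>\ell$, then \eqref{e:elim} gives $A_e(F)\subseteq A_e(F')$. Equality holds by symmetry, and this proves $(i)$.

For $s=e+1$ the polynomial $g*F'$ lies in $\cL_{\ell+1}$, and its coefficient of $x^{q^{\ell+1}}$ is $g^{[e+1]}(F'_h)$. If $P_F=P_{F'}$, this coefficient is zero by \eqref{e:top}.
Hence, under the assumptions of either $(ii)$ or $(iii)$, \eqref{e:elim} gives $A_{e+1}(F)\subseteq A_{e+1}(F')$, and Proposition \ref{p:determined} applies.
\end{proof}

A subset $\cF$ of $\cR$ will be called \emph{invariant} if it is a union of classes of $\sim$, and $\lambda F\in\cF$ for all $F\in\cF$, $\lambda\in\F_{q^n}^*$. Put
\[
\cC(\cF)=\{U_F\colon F\in\cF\}.
\]

\begin{proposition}\label{p:code}
Let $\cF$ be invariant and $1\le m<t$. Assume that for $F,F'\in\cF$ the condition $\dim_{\Fq}(U_F\cap U_{F'})>m$ implies $F'\sim F$.
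Then $\cC(\cF)$ is a cyclic $(n,t,m)_q$-code of size $|\cF|/(Q-1)$, and all its orbits have full length.
\end{proposition}

\begin{proof}
By Proposition \ref{p:basic}, $\cC(\cF)$ is a cyclic $(n,t,m)_q$-code.
Since $t>m$, two elements of $\cF$ give the same codeword precisely when they lie in the same class of $\sim$. Each class has $Q-1$ elements, because $F_0\ne0$.

If $\lambda U_F=U_F$, then $\lambda F(x)=F(cx)$ for some $c\in\F_Q^*$. So $\lambda F_0=cF_0$ and $\lambda F_1=c^qF_1$.
As $F_0F_1\neq0$, it follows that $\lambda=c=c^q\in\Fq$.
\end{proof}

\section{Invariant families of regular polynomials}\label{s:families}

In view of Theorem \ref{t:inter}, a code is obtained as soon as $P_F$ is a prescribed function of $\Pi_F$.
The code is cyclic if this function commutes with the Singer group.
Such a function exists on the subspaces whose stabilizer is as small as possible.
Let $\cS$ be the set of the $(j+1)$-dimensional $\FQ$-subspaces of $\Fqn$ whose stabilizer in $\F_{q^n}^*$ is $\F_Q^*$.

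\begin{lemma}\label{l:free}
If $j\le r-2$, then $\cS$ contains a proportion at least $1-Q^{-1}$ of all $(j+1)$-dimensional $\FQ$-subspaces of $\Fqn$.
\end{lemma}

\begin{proof}
Put $\rho=r-1-j\ge1$.
The stabilizer of a subspace $\Pi$, together with zero, is a field containing $\FQ$.
If $\Pi\notin\cS$, then $\Pi$ is a vector space over $\F_{Q^\pi}$ for some prime $\pi$. Such a prime divides $r$ and $j+1$, hence it divides $\rho$.

Fix $\pi$ and $\omega\in\F_{Q^\pi}\setminus\FQ$.
For any $v\neq0$, the proportion of the $(j+1)$-dimensional subspaces through $v$ which also contain $\omega v$ is
\[
\frac{Q^j-1}{Q^{r-1}-1}<Q^{-\rho}.
\]
Counting the pairs $(\Pi,v)$ with $0\ne v\in\Pi$ shows that the proportion of subspaces with $\omega\Pi=\Pi$ is less than $Q^{-\rho}$.
There are at most $\rho$ primes to be considered, and $\rho Q^{-\rho}\le Q^{-1}$.
\end{proof}

In each orbit of $\F_{q^n}^*$ on $\cS$ choose a subspace $\Pi$ and a one-dimensional $\FQ$-subspace $\phi(\Pi)$ of it. Extend $\phi$ to $\cS$ by the rule
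\[
\phi(\lambda\Pi)=\lambda\phi(\Pi),\qquad\lambda\in\F_{q^n}^*.
\]
This is well defined, since $\F_Q^*$ fixes every $\FQ$-subspace. Define
\[
\cF_\phi=\{F\in\cR\colon \Pi_F\in\cS,\ P_F=\phi(\Pi_F)\}.
\]

\begin{theorem}\label{t:generic}
If $r$ does not divide $\ell+1$, then $\cC(\cF_\phi)$ is a cyclic $(n,t,\ell)_q$-code with orbits of full length, and
\[
|\cC(\cF_\phi)|\ge(1-\delta-Q^{-1})\,Q^{(r-1)(\ell+1)}.
\]
\end{theorem}

\begin{proof}
The assumption means that $j\le r-2$.
The family $\cF_\phi$ is invariant by Proposition \ref{p:basic}~$(iv)$, $(v)$.
Let $F,F'\in\cF_\phi$ satisfy $\dim_{\Fq}(U_F\cap U_{F'})>\ell$.
By Theorem \ref{t:inter}~$(i)$, $\Pi_F=\Pi_{F'}$, and applying $\phi$ gives $P_F=P_{F'}$.
By Theorem \ref{t:inter}~$(ii)$, $F'\sim F$.
So Proposition \ref{p:code} holds with $m=\ell$.

The group $\GL(r,Q)$ is transitive on the pairs $P\subseteq\Pi$ of $\FQ$-subspaces of dimensions $1$ and $j+1$.
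By Proposition \ref{p:basic}~$(v)$, each such pair equals $(P_F,\Pi_F)$ for the same number of regular polynomials $F$.
Every $\Pi$ contains $(Q^{j+1}-1)/(Q-1)$ subspaces $P$. Therefore Lemma \ref{l:free} implies
\[
|\cC(\cF_\phi)|=\frac{|\cF_\phi|}{Q-1}\ge(1-Q^{-1})\frac{|\cR|}{Q^{j+1}-1}.
\]
The bound follows from Theorem \ref{t:many} and \eqref{e:count}.
\end{proof}

\begin{remark}
If $r$ divides $\ell$, then $\Pi_F=P_F$ and $\cF_\phi=\cR$. No choice is involved, and the code is invariant under the whole of $\GL(r,Q)$.
For $\ell=r$ it is the orbit of $\{(x,x^q,\ldots,x^{q^{r-1}})\colon x\in\FQ\}$, of size $|\GL(r,Q)|/(Q-1)$.
When $r=2$ this is an orbit of maximum scattered subspaces of pseudoregulus type.
\end{remark}

If $r$ divides $\ell+1$, then $\Pi_F=\Fqn$, and no function $\phi$ exists.
For $r=2$ a substitute is provided by a condition on norms. Arguments of this kind occur in \cite{GQ,Sh}, and for $\ell=1$ the next result is due to Roth, Raviv and Tamo \cite{RRT}.

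\begin{proposition}\label{p:half}
Let $r=2$, let $\ell$ be odd, and put $\tau=\lfloor(q-1)/2\rfloor$.
Then there is a cyclic $(2t,t,\ell)_q$-code with orbits of full length and size at least
\[
\frac{\tau}{q-1}\,(1-\delta-Q^{-1})\,Q^{\ell+1}.
\]
\end{proposition}

\begin{proof}
Here $\ell=2h-1$. Let $\gamma$ be a primitive element of $\F_{Q^2}$, so that $\nu=\N_{Q^2/q}(\gamma)$ is a primitive element of $\Fq$.
Let $C$ be the set of all $c\in\F_Q^*$ with $\N_{Q/q}(c)\in\{\nu^i\colon0\le i<\tau\}$.
Since $2\tau-1<q-1$,
\begin{equation}\label{e:norm}
\N_{Q/q}(cc')\,\nu\neq1\quad\mbox{for all }c,c'\in C.
\end{equation}
Define
\[
\cF=\{F\in\cR\colon F_h=c\gamma F_0\mbox{ for some }c\in C\}.
\]
Multiplying $F$ by an element of $\F_{q^n}^*$ does not change $c$. Replacing $F(x)$ by $F(bx)$, $b\in\F_Q^*$, multiplies $c$ by $b^{q^h-1}$, which has norm one. So $\cF$ is invariant.

Let $F,F'\in\cF$, with constants $c$ and $c'$, and assume $\dim_{\Fq}(U_F\cap U_{F'})\ge2h$.
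\begin{itemize}
\item[-] \textsl{Case 1.} $F_0$ and $F_0'$ are $\FQ$-linearly dependent.
Then $P_F=P_{F'}$, and $F'\sim F$ by Theorem \ref{t:inter}~$(ii)$.

\item[-] \textsl{Case 2.} $F_0$ and $F_0'$ are $\FQ$-linearly independent.
Let $M_u$ be the $2\times2$ matrix over $\FQ$ with columns $F_u$ and $-F'_u$.
Then $M_0$ is invertible, and $M_h=\gamma M_0\diag(c,c')$, where $\gamma$ is seen in $\GL(2,Q)$. Hence
\begin{equation}\label{e:dets}
\det M_h=cc'\N_{Q^2/Q}(\gamma)\det M_0.
\end{equation}
With powers taken entrywise, the equation $F(x)=F'(y)$ reads $\sum_uM_uz^{q^u}=0$ for $z=(x,y)^T\in\F_Q^2$.
Stacking $z,z^q,\ldots,z^{q^{h-1}}$ in a column $Z$ turns it into $Z^q=EZ$, where $E$ is the block companion matrix of order $2h$ with last block row $-M_h^{-1}(M_0,\ldots,M_{h-1})$.
All blocks have order two, so $\det E=\det M_0/\det M_h\neq0$.

By assumption there are $\Fq$-linearly independent solutions $Z_1,\ldots,Z_{2h}$.
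They are also $\FQ$-linearly independent. Indeed, take a shortest nontrivial relation $\sum_ia_iZ_i=0$, with one coefficient equal to $1$. Raising it to the power $q$ and cancelling $E$ gives $\sum_ia_i^qZ_i=0$. By minimality all $a_i$ lie in $\Fq$, which is impossible.

So $D=\det(Z_1,\ldots,Z_{2h})$ is not zero, and $D^q=D\det E$. It follows that $\N_{Q/q}(\det E)=1$. By \eqref{e:dets}, this contradicts \eqref{e:norm}.
\end{itemize}
Thus Proposition \ref{p:code} holds with $m=\ell$.
There are $(Q^2-1)(Q-1)\tau/(q-1)$ pairs $(F_0,c\gamma F_0)$ with $F_0\ne0$ and $c\in C$, and each of them is an $\FQ$-basis.
By Theorem \ref{t:many}, the code has at least $\frac{\tau}{q-1}(Q^2-1)(1-\delta)Q^{2h-2}$ codewords, which implies the statement.
\end{proof}

For arbitrary $r$, the excluded values of $\ell$ can be reached from below at the cost of a factor $Q$.

\begin{proposition}\label{p:all}
If $r$ divides $\ell+2$ and $\ell+1<t$, then $\cC(\cR)$ is a cyclic $(n,t,\ell+1)_q$-code with orbits of full length and size at least $(1-\delta)Q^{(r-1)(\ell+2)-1}$.
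\end{proposition}

\begin{proof}
By Theorem \ref{t:inter}~$(iii)$, Proposition \ref{p:code} holds for $\cF=\cR$ and $m=\ell+1$.
Since $j=r-2$, \eqref{e:count} gives $r(h+1)-1=(r-1)(\ell+2)-1$. Now apply Theorem \ref{t:many}.
\end{proof}

\section{New cyclic subspace codes}\label{s:codes}

For minimum distance $2k-2$ the codewords can be counted exactly.

\begin{corollary}\label{c:one}
Let $k\ge2$, $r\ge3$, $n=rk$ and $Q=q^k$. There is a cyclic $(n,k,1)_q$-code of size
\[
\frac{Q^{2r}-1}{Q^2-1}\quad\mbox{if $r$ is odd,}\qquad
\frac{Q^{2r}-1}{Q^2-1}-\frac{Q(Q^r-1)}{Q+1}\quad\mbox{if $r$ is even.}
\]
In both cases it is larger than the lifted Gabidulin code with the same parameters.
\end{corollary}

\begin{proof}
Take $t=k$ and $\ell=1$, so that $e=0$ and $j=h=1$.
A polynomial $F_0x+F_1x^q$ is regular if and only if $F_0$ and $F_1$ are $\FQ$-linearly independent, and then $\Pi_F$ is their span.
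Hence each element of $\cS$ contributes $Q^2-Q$ codewords to $\cC(\cF_\phi)$.

If $F(x)$ and $F(y)$ are nonzero and $\FQ$-linearly dependent, then $xy^q=x^qy$, that is, $x/y\in\Fq$.
So the $(Q^r-1)/(Q-1)$ subspaces $\lambda\FQ$ can be added to the code, which remains a cyclic $(n,k,1)_q$-code.

For odd $r$, the set $\cS$ consists of all two-dimensional $\FQ$-subspaces, and the size is
\[
\frac{(Q^r-1)(Q^{r-1}-1)}{(Q^2-1)(Q-1)}\,(Q^2-Q)+\frac{Q^r-1}{Q-1}=\frac{Q^{2r}-1}{Q^2-1}.
\]
For even $r$, the $(Q^r-1)/(Q^2-1)$ subspaces $\lambda\F_{Q^2}$ are missing from $\cS$, which gives the second formula.
The first number clearly exceeds $Q^{2r-2}$. So does the second, since $Q^{2r-2}-1>(Q^2-Q)(Q^r-1)$ for $r\ge4$.
\end{proof}

The codewords found so far have the dimension of a subfield. This restriction is relaxed by placing a code inside each codeword, in the spirit of the nesting in \cite{CS}.

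\begin{lemma}\label{l:nest}
Let $\cC$ be a cyclic $(n,t,\ell)_q$-code with orbits of full length, and let $\ell<k\le t/2$.
Then there is a cyclic $(n,k,\ell)_q$-code with orbits of full length and size $q^{(t-k)(\ell+1)}|\cC|$.
\end{lemma}

\begin{proof}
Choose a codeword $U$ in each orbit of $\cC$, and a copy $\cD_U$ of the lifted Gabidulin $(t,k,\ell)_q$-code whose codewords are subspaces of $U$.
Put $\cD_{\lambda U}=\{\lambda X\colon X\in\cD_U\}$. This is well defined, since the stabilizer of $U$ is $\F_q^*$.

Two subspaces coming from distinct codewords of $\cC$ meet in dimension at most $\ell<k$, and in particular they are distinct.
So the union of the sets $\cD_V$, $V\in\cC$, is a cyclic $(n,k,\ell)_q$-code of the stated size.
If $X\in\cD_V$ and $\lambda X=X$, then $X\subseteq V\cap\lambda V$. Hence $\lambda V=V$ and $\lambda\in\F_q^*$.
\end{proof}

The results of the paper can now be put together.

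\begin{theorem}\label{t:final}
Let $q$ be a prime power, $1\le\ell<k$, and $n=rt$ with $r\ge2$, where either $t=k$ or $t\ge2k$. Put
\[
\varepsilon=(2\ell+2)\,q^{\lfloor\ell/r\rfloor-t},\qquad M=q^{(n-k)(\ell+1)}.
\]
Then there is a cyclic $(n,k,\ell)_q$-code, with all orbits of full length, whose size is at least
\begin{enumerate}[(i)]
\item $(1-\varepsilon)M$, if $r$ does not divide $\ell+1$;
\item $\dfrac{\lfloor(q-1)/2\rfloor}{q-1}\,(1-\varepsilon)M$, if $r=2$ and $\ell$ is odd;
\item $q^{-t}(1-\varepsilon)M$, if $r$ divides $\ell+1$ and $\ell\ge2$.
\end{enumerate}
In case $(i)$ the size is at least $(1-5q^{\ell-k})J_q(n,k,\ell)$.
\end{theorem}

\begin{proof}
Note that $\delta+Q^{-1}\le\varepsilon$ and $Q^{r-1}=q^{n-t}$.
For $t=k$, the three bounds follow respectively from Theorem \ref{t:generic}, from Proposition \ref{p:half}, and from Proposition \ref{p:all} with $\ell-1$ in place of $\ell$.
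For $t\ge2k$, apply Lemma \ref{l:nest} to the same codes.

Finally, $r\ge2$ and $t\ge k$ imply
\[
\varepsilon\le(2\ell+2)\,2^{-\lceil\ell/2\rceil}q^{\ell-k}\le3q^{\ell-k}.
\]
Together with \eqref{e:ratio}, this gives the last assertion, which is \eqref{e:main}.
\end{proof}

When $k$ divides $n$ and $n/k$ divides $\ell+1$, two situations occur.
If $n/k$ is even and $q>2$, then part $(ii)$ with $t=n/2$ gives the order of magnitude of \eqref{e:packing}, but not the constant.
Otherwise, for $\ell\ge2$, part $(iii)$ with $t=k$ leaves a gap of a factor about $q^k$.
Whether cyclic codes can be asymptotically optimal for these ratios is left undecided.
For all other ratios the answer is as follows.

\begin{corollary}
Let $1\le\ell<k$, and let $n/k$ be an integer which does not divide $\ell+1$.
Then the ratio between the largest size of a cyclic $(n,k,\ell)_q$-code and the packing bound $J_q(n,k,\ell)$ tends to $1$ as $q^{k-\ell}\to\infty$, uniformly in all other parameters.
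In particular, this holds for minimum distance $2k-2$ and every $n/k\ge3$, and for minimum distance $2k-2\ell$ and every $n/k\ge\ell+2$.
\end{corollary}

\end{document}
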